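\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=green!45!black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{Def}[thm]{Definition}
\newenvironment{wrapper}
 {\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]}{\end{mdframed}}
\newenvironment{algo}[1]
 {\begin{mdframed}\noindent\textbf{#1}}{\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\init}{\mathtt{init}}
\newcommand{\update}{\mathtt{update}}
\newcommand{\one}{\mathbf{1}}
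\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\hx}{\hat x}

\title{Deterministic Dynamic Rounding\\ of Fractional Matchings in Constant Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic rounding algorithm maintains, inside the support of a changing fractional matching, an integral matching whose size is at least $1-\eps$ times the fractional value. For bipartite graphs, Bhattacharya, Kiss, Sidford and Wajc (STOC 2024) gave a deterministic algorithm with amortized update time $\tilde O(\eps^{-1}\log n)$. They removed the dependence on $n$ only by using randomness and restricting the adversary.

We give a \emph{deterministic} algorithm with amortized update time $O(\eps^{-1}\log^2\eps^{-1})$, independent of $n$. Its main ingredient is a deterministic linear-time procedure that splits a bipartite graph into many subgraphs with nearly equal degrees. As a consequence, a $(1/2-\eps)$-approximate maximum matching in a fully dynamic general graph can be maintained deterministically in \emph{constant} amortized time, namely $O(\eps^{-3}\log^2\eps^{-1})$. We also give a Las Vegas rounding algorithm that works against an adaptive adversary and spends $O(\eps^{-1})$ expected time on each update. This matches the recourse lower bound up to a constant factor.
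\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

In the dynamic matching problem, edges enter and leave an $n$-vertex graph $G=(V,E)$, and a large matching must be available after every change. Many algorithms for this problem have two parts. The first maintains a \emph{fractional matching}: a vector $x\in\mathbb R_{\ge0}^E$ whose load $x(v):=\sum_{e\ni v}x_e$ is at most one at every vertex, and whose value $\norm x:=\sum_e x_e$ is large. The second part turns $x$ into an integral matching. We study the second part, as formalized by Bhattacharya, Kiss, Sidford and Wajc~\cite{BKSW24}.

\begin{wrapper}
\begin{Def}\label{def:rounding}
A \emph{dynamic rounding algorithm} is started by a call $\init(G,x,\eps)$, where $x$ is a fractional matching in $G$ and $\eps\in(0,1)$. It then receives calls $\update(e,\nu)$, each of which changes $x_e$ to $\nu$ and leaves $x$ a fractional matching. After every call it holds a matching $M$ with
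\[
M\subseteq\supp(x):=\{e: x_e>0\}\qquad\text{and}\qquad |M|\ge(1-\eps)\norm x .
\]
\end{Def}
\end{wrapper}

A randomized algorithm is \emph{adaptive} if the updates may depend on its entire state, and \emph{output-adaptive} if they may depend on its outputs only. The \emph{recourse} of an update is the number of changes it causes in $M$. Every rounding algorithm has recourse, and hence update time, $\Omega(\eps^{-1})$ (Fact~\ref{fact:lb}).

The fractional part can be done deterministically in constant amortized time~\cite{BCH20,BK19}. For rounding, the best known bipartite bounds are those of \cite[Theorem~1.2]{BKSW24}, listed in Table~\ref{tab}. Their deterministic algorithm pays a factor of $\log n$, and their adaptive algorithm pays $(\log\log n)^2$. Rounding is therefore the step that has kept deterministic dynamic matching from constant update time. This leads to the following question.
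\begin{center}
\emph{Can a fractional matching be rounded deterministically, with update time independent of $n$?}
\end{center}
We show that it can.

\subsection{Our Contributions}

Our main result improves all three bounds of \cite{BKSW24}. Like that paper, we work on a word RAM with $\Theta(\log n)$-bit words. Our algorithms use lookup tables that are built once, in $n^{o(1)}$ time.

\begin{wrapper}
\begin{thm}\label{thm:main}
In bipartite graphs there are dynamic rounding algorithms of the following two kinds.
\begin{enumerate}
\item A deterministic algorithm with amortized $\update$ time $O(\eps^{-1}\log^2\eps^{-1})$ and $\init$ time $O(|\supp(x)|\log\eps^{-1})$.
\item An adaptive algorithm that is always correct, and in which every $\update$ takes $O(\eps^{-1})$ expected time and has recourse $O(\eps^{-1})$. Any $t\ge\log n$ updates take $O(t/\eps)$ time with high probability. The expected $\init$ time is $O(|\supp(x)|+\norm x\log\eps^{-1}+\eps^{-1})$.
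\end{enumerate}
\end{thm}
\end{wrapper}

The first algorithm is as fast as the fastest randomized algorithm of \cite{BKSW24}. The second is optimal up to a constant factor. We do not know whether the factor $\log^2\eps^{-1}$ can be removed deterministically.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Guarantee & Update time in \cite{BKSW24} & This paper\\
\midrule
Deterministic & $O(\eps^{-1}(\log n+\log^2\eps^{-1}))$ & $O(\eps^{-1}\log^2\eps^{-1})$\\
Adaptive, w.h.p. & $O(\eps^{-1}((\log\log n)^2+\log^2\eps^{-1}))$ & $O(\eps^{-1})$, for $t\ge\log n$ updates\\
Output-adaptive, expected & $O(\eps^{-1}\log^2\eps^{-1})$ & $O(\eps^{-1})$, also adaptive\\
\bottomrule
\end{tabular}
\caption{Dynamic rounding in bipartite graphs. The lower bound is $\Omega(\eps^{-1})$.}\label{tab}
\end{table}

\paragraph{General graphs.} Odd cycles prevent the rounding of arbitrary fractional matchings in general graphs. If $x$ stays in the matching polytope, however, it can be rounded deterministically with update time $\poly(\eps^{-1})$ (Theorem~\ref{thm:polytope}).

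\subsubsection{Applications}

Let $\mu(G)$ be the maximum size of a matching in $G$. Together with the fractional algorithm of Bhattacharya and Kulkarni~\cite{BK19}, our methods give the following.

\begin{wrapper}
\begin{thm}\label{thm:app}
There is a deterministic algorithm that maintains a matching of size at least $(1/2-\eps)\mu(G)$ in an initially empty general graph $G$, under edge insertions and deletions, with amortized update time $O(\eps^{-3}\log^2\eps^{-1})$.
\end{thm}
\end{wrapper}

The previous deterministic bound was $\tilde O(\eps^{-3}\log n)$~\cite{BKSW24}, where $\tilde O$ hides powers of $\log\eps^{-1}$. To our knowledge, no deterministic algorithm with $o(\log n)$ update time was known to maintain an integral matching of any constant approximation ratio. The algorithm of \cite{BKSW24} also guarantees that its matching is almost maximal, which we do not address.

\subsection{Overview of the Approach}

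\paragraph{Previous approaches.} Let $x$ be uniform on a $d$-regular bipartite graph. An adversary can repeatedly delete the whole output, so a deterministic algorithm must in effect produce $\Omega(d)$ disjoint large matchings. For constant update time it has only linear time in which to do so. The standard deterministic tool splits a graph into two halves along Euler tours. Applied recursively, it handles every edge about $\log d$ times, and this is the source of the $\log n$ in \cite{BKSW24}. A random partition takes linear time, but the method of conditional expectations, applied to one bit of each edge's part at a time, again needs $\log d$ passes.

\paragraph{Splitting in linear time.} We make these passes over a compressed graph. With a constant number of bucket sorts, we group the edges into \emph{bundles} such that each vertex has at most $D$ edges in any bundle and meets only $O((d/D)\log d)$ bundles. The first property makes bundles small enough to be assigned to parts as indivisible units. The second says that the table of degrees of vertices in bundles has only an $O(\log d/D)$ fraction as many nonzero entries as the graph has edges. For $D\approx\log^2d$, we can afford $\log d$ passes over this table. The two properties are easy to obtain on one side of the graph. The new step, Lemma~\ref{lem:bundle}, obtains them on both sides at once.

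\paragraph{From splitting to rounding.} As in \cite{Waj20,BKSW24}, we sort the edges into classes by value, split every class, and let one part of each class stand for the whole class. This raises the smallest nonzero value from $2^{-L}$ to $\poly(\eps/L)$. The dependence on $L$ remains because the errors of different classes can add up at a vertex. Two rounds of this process leave so few classes that the state of a vertex fits in one word. We can then choose the parts of all classes jointly, so that their errors cancel. The smallest value is now $\poly(\eps)$, and the bit-by-bit algorithm of \cite{BKSW24} completes the rounding.

\paragraph{Random walks.} The second algorithm of Theorem~\ref{thm:main} is independent of the first. It finds augmenting paths by a version of the random walk that Goel, Kapralov and Khanna~\cite{GKK13} introduced for regular bipartite graphs. We let the walk give up at each vertex with probability equal to the unused capacity there. The resulting walk has constant expected length and applies to every fractional matching.

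\subsection{Related Work}

Dynamic rounding was developed in \cite{ACC18,Waj20,BK21,Kis22,BKSW24}. Later work treats general graphs \cite{CST25,Dud24} and weighted matchings \cite{BCD25,Che26}; its deterministic and adaptive bounds are polylogarithmic in $n$. With randomization, constant amortized time was known for maximal matching against an oblivious adversary~\cite{Sol16}, and for a $(1/2-\eps)$-approximation in expectation against an adaptive one~\cite{Waj20}. For exactly maximal matchings, the known deterministic update times are polynomial~\cite{BBKS25,CKS26}. The first of these two papers also uses random walks to maintain matchings, in graphs with a gap between the degrees on the two sides.

Splitting is closely related to edge coloring. Ghaffari and Peng~\cite{GP26} recently maintained balanced splits in constant expected time against an oblivious adversary. Linear-time static edge coloring is likewise known with randomization~\cite{BD24}. Two ideas behind our splitting procedure come from distributed algorithms: labeling an edge by local indices at its two endpoints, as in Kuhn's defective edge coloring~\cite{Kuh09}, and derandomizing one class of a coarse coloring at a time, as in \cite{GK21}.

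\subsection{Paper Outline}

Section~\ref{sec:prelims} fixes the model and states the results we use from \cite{BKSW24}. Section~\ref{sec:random} gives the randomized algorithm. Section~\ref{sec:partial} reduces deterministic rounding to a selection problem, and Section~\ref{sec:split} solves that problem. Section~\ref{sec:general} treats general graphs.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Model.} The word RAM has $\Theta(\log n)$-bit words and $\poly(n)$ memory. An array can be reset in constant time by the standard lazy initialization technique, and the leading bit of a word can be found in constant time~\cite{FW93}. Input values have $O(\log n)$ bits. We assume that $\eps^{-1}\le\poly(n)$. Without loss of generality, $\eps$ is a power of two below a sufficiently small absolute constant. An \emph{$(s,t)$-run} is an $\init$ on a vector with $s$ nonzero entries, followed by $t$ updates. Our amortized bounds are bounds on the total time of such a run.

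\paragraph{Notation.} Logarithms are binary, $(z)^+:=\max\{z,0\}$, and $\one_F$ is the indicator vector of an edge set $F$. We write $\norm\cdot$ for the $\ell_1$ norm and $\norm\cdot_2$ for the Euclidean norm. All hidden constants are absolute.

\begin{obs}\label{obs:wlog}
Let $L_0:=\lceil\log(n^2/\eps)\rceil=O(\log n)$. We may assume that all entries of $x$ are multiples of $2^{-L_0}$, and it suffices to guarantee $|M|\ge\norm x-O(\eps)(\norm x+1)$.
\end{obs}
\begin{proof}
Rounding all entries down to such multiples reduces $\norm x$ by at most $\eps$. Whenever $M$ is empty and the original $x$ is nonzero, output any one edge of its support instead. This costs $O(1)$ time and recourse per update, and settles the case $\norm x\le1$. If $\norm x>1$, the error is $O(\eps)\norm x$, and we rescale $\eps$.
\end{proof}

\paragraph{The lower bound.} We recall the short argument from \cite{BKSW24}.

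\begin{fact}\label{fact:lb}
If $n\ge\eps^{-1}$, every dynamic rounding algorithm for bipartite graphs has amortized recourse $\Omega(\eps^{-1})$.
\end{fact}
\begin{proof}
Put value $1/2$ on each edge of a path with $\eps^{-1}$ vertices. Then $M$ must be the perfect matching of the path. If the two end edges are set to zero, $M$ must be the perfect matching of the remaining path, which is disjoint from the first. Alternate between the two states.
\end{proof}

\subsection{Bit-by-Bit Rounding}

Our deterministic algorithms end with a call to the following one.

\begin{prop}[{\cite[Sections 3.2 and 6.2]{BKSW24}}]\label{prop:bits}
Let $x$ be a dynamic fractional matching whose nonzero entries are always at least $\delta$, and let $\lambda:=\log(\eps^{-1}\delta^{-1})$. Each of the following can be maintained deterministically, in time $O((1+s)\lambda+t\eps^{-1}\lambda^2)$ per $(s,t)$-run.
\begin{enumerate}[label=(\alph*)]
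\item If $G$ is bipartite: a matching $M\subseteq\supp(x)$ with $|M|\ge(1-\eps)\norm x$.
\item If $G$ is arbitrary and all entries of $x$ are below $\eps$: a vector $x'\in\{0,\eps\}^E$ with $\supp(x')\subseteq\supp(x)$, such that $\bigl|\norm{x'}-\norm x\bigr|$ and $\sum_v(|x'(v)-x(v)|-2\eps)^+$ are both $O(\eps)(\norm x+1)$.
\end{enumerate}
\end{prop}

\section{Optimal Randomized Rounding for Bipartite Matchings}\label{sec:random}

In this section we prove part 2 of Theorem~\ref{thm:main}. Call the two sides of $G$ left and right, and write $M(v)$ for the partner of a matched vertex $v$.

We keep one weighted sampler over $\supp(x)$. For each left vertex $u$, we keep another over the edges of $u$ and a dummy item of weight $1-x(u)$. These samplers take $O(1)$ time per update and $O(1)$ expected time per draw. Their state is deterministic, and every draw uses fresh random bits (Lemma~\ref{lem:sampler}).

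\subsection{Warm-up: A Single Trial}

Fix $x\neq0$ and a matching $M\subseteq\supp(x)$.

\begin{algo}{Algorithm 1: a trial.}
\begin{enumerate}[itemsep=0pt]
\item Draw an edge $uv$, with $u$ on the left, with probability $x_{uv}/\norm x$. If $u$ is matched, fail.
\item \emph{Visit} $v$. If $v$ is unmatched, succeed.
\item Let $u:=M(v)$. With probability $1-x(u)$, fail. Otherwise move to a new $v$, where each neighbor $v$ of $u$ has (unconditional) probability $x_{uv}$, and return to step 2.
\end{enumerate}
\end{algo}

A successful trial starts at an unmatched left vertex and ends at an unmatched right vertex. Erasing the loops from its sequence of visits gives an augmenting path in $\supp(x)$, in time linear in the number of visits.

\begin{lem}\label{lem:trial}
A trial makes at most one visit in expectation, and succeeds with probability at least $1-|M|/\norm x$.
\end{lem}
\begin{proof}
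For a right vertex $v$, let $\phi_i(v)$ be $\norm x$ times the expected number of visits to $v$ among the first $i$ visits. Then $\phi_0=0$, and, with $u$ ranging over left vertices,
\[
\phi_{i+1}(v)=\sum_{u\text{ unmatched}}x_{uv}+\sum_{u\text{ matched}}\phi_i(M(u))\,x_{uv}.
\]
By induction, $\phi_i(v)\le x(v)\le1$ for all $i$ and $v$. The same holds for the limit $\phi(v)$. So the expected number of visits is $\sum_v\phi(v)/\norm x\le1$, and in particular the trial ends with probability one. The probability of failing in step 1 or step 3 is
\[
\frac1{\norm x}\sum_{u\text{ matched}}\Bigl(x(u)+\phi(M(u))\,(1-x(u))\Bigr)\le\frac{|M|}{\norm x}.\qedhere
\]
\end{proof}

\subsection{The Dynamic Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
We remove an edge from $M$ when its value becomes zero, and we augment $M$ whenever $\gamma:=1-|M|/\norm x$ exceeds $\eps$. The output is therefore always correct.

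By Lemma~\ref{lem:trial} and Wald's identity, repeating trials until one succeeds takes expected time at most $C/\gamma$, for a constant $C$. We run the trials in \emph{rounds}, and abandon a round after $2C/\gamma$ time. Trials do not change the data structure. So, by Markov's inequality, each round succeeds with probability at least $1/2$, conditioned on everything before it. The path found has length $O(1/\gamma)=O(\eps^{-1})$.

An update either increases $\norm x$ by at most one and leaves $M$ intact, or does not increase $\norm x$ and removes at most one edge from $M$. In both cases one augmentation restores $|M|\ge(1-\eps)\norm x$. This gives the bounds on recourse and expected time, for any adaptive adversary. A sequence of $t$ updates needs at most $t$ successful rounds. By a Chernoff bound, it uses $O(t+\log n)$ rounds with high probability.

Finally, $\init$ builds the samplers and augments from $M=\emptyset$. The augmentations take expected time proportional to
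\[
\sum_{0\le j<(1-\eps)\norm x}\frac{\norm x}{\norm x-j}\le\norm x\ln\eps^{-1}+\eps^{-1},
\]
where the last term of the sum is bounded by $\eps^{-1}$ and the others by an integral.
\end{proof}

\section{Partial Rounding: Removing the Dependence on \texorpdfstring{$n$}{n}}\label{sec:partial}

The update time in Proposition~\ref{prop:bits} depends on $n$ only through the smallest entry of $x$. We now raise that entry to $\poly(\eps)$, using a one-sided version of the coarsenings of \cite{BKSW24}. Except in the proof of Theorem~\ref{thm:main}, the graph $G$ need not be bipartite in this section and the next.

\begin{Def}\label{def:coarse}
Let $\delta\le\eps^2$ be a power of two, and call an edge \emph{light} if $0<x_e<\delta$. A vector $y$ is a \emph{$\delta$-coarsening} of $x$ if:
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item $y_e\in\{0\}\cup[\delta,2\delta)$ for light edges, and $y_e=x_e$ for all other edges;
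\item $y(v)\le x(v)+2\eps$ for every vertex $v$;
\item $\norm y\ge\norm x-O(\eps)(\norm x+1)$.
\end{enumerate}
\end{Def}

\begin{wrapper}
\begin{Def}\label{def:coarsealg}
A \emph{$\delta$-coarsening algorithm} deterministically maintains a $\delta$-coarsening $y$ of a dynamic fractional matching. It answers an update in one of two ways. Either it changes at most three entries of $y$, of which only the last may increase, or it \emph{refreshes} $y$, replacing the whole vector. In an $(s,t)$-run, both the total time and the total support size of the initial and refreshed vectors must be $O(1+s+t/\eps)$.
\end{Def}
\end{wrapper}

\subsection{Coarsening Algorithms and Their Composition}

The next lemma is proved in Sections~\ref{sec:reduction} and~\ref{sec:split}.

\begin{lem}\label{lem:two}
Let $L$ be an integer with $\log\eps^{-1}\le L=O(\log n)$. For inputs whose nonzero entries are at least $2^{-L}$, there is a $\delta$-coarsening algorithm
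\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item with $\delta=\Theta(\eps^4/L^3)$;
\item with $\delta=\eps^2$, provided that $2^L\le(\log\log n)^{O(1)}$.
\end{enumerate}
\end{lem}

Three applications remove all dependence on $n$.

\begin{lem}\label{lem:compose}
Given a dynamic fractional matching $x$, one can deterministically maintain a fractional matching $\hx$ with $\supp(\hx)\subseteq\supp(x)$, whose nonzero entries are $\Omega(\eps^5)$, and which satisfies
\[
\hx_e\le\max\{x_e,2\eps^2\},\qquad \hx(v)\le x(v)+6\eps,\qquad \norm\hx\ge\norm x-O(\eps)(\norm x+1)
\]
for all $e$ and $v$. An $(s,t)$-run takes $O(1+s+t/\eps)$ time. In such a run, $\hx$ undergoes $O(1+t)$ replacements, of total support size $O(1+s+t/\eps)$, and $O(t)$ changes of single entries, each of which leaves it a fractional matching.
\end{lem}
\begin{proof}
Let $x^{(0)}$ be $x$, truncated as in Observation~\ref{obs:wlog}. For $i=1,2,3$, stage $i$ maintains a $\delta_i$-coarsening $y^{(i)}$ of $x^{(i-1)}$, using Lemma~\ref{lem:two} with $L=L_{i-1}$. It outputs $x^{(i)}:=(1-2\eps)y^{(i)}$. By (C1) and (C2), this is a fractional matching whose nonzero entries are at least $2^{-L_i}$, where $L_i:=\log(2/\delta_i)$. Because decreases come first, it remains a fractional matching after each change of a single entry. These changes are passed to the next stage as updates. A refresh or a new initialization causes the next stage to be initialized again. We set $\hx:=x^{(3)}$.

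The first two stages use part (a). Hence
\[
L_1=O(\log\eps^{-1}+\log\log n)\qquad\text{and}\qquad L_2=O(\log\eps^{-1}+\log\log\log n).
\]
If $\eps^{-1}\ge\log\log n$, then $L_2=O(\log\eps^{-1})$, and the third stage uses part (a) again, with $\delta_3=\Omega(\eps^5)$. Otherwise $2^{L_2}\le(\log\log n)^{O(1)}$, and it uses part (b), with $\delta_3=\eps^2$. The three displayed properties of $\hx$ follow by applying (C1)--(C3) three times.

Suppose that a stage receives $r$ initializations, of total support size $S$, and $T$ updates. It spends $O(r+S+T/\eps)$ time. It passes on at most $r+T$ initializations, of total support size $O(r+S+T/\eps)$, and at most $3T$ updates. Starting from $(r,S,T)=(1,s,t)$ gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Run Proposition~\ref{prop:bits}(a) on $\hx$, and initialize it again at every replacement. Here $\lambda=O(\log\eps^{-1})$, so an $(s,t)$-run takes time
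\[
O\bigl((1+s+t/\eps)\log\eps^{-1}+t\eps^{-1}\log^2\eps^{-1}\bigr).
\]
The matching lies in $\supp(x)$ and has size at least $(1-\eps)\norm\hx\ge\norm x-O(\eps)(\norm x+1)$. By Observation~\ref{obs:wlog}, this is enough.
\end{proof}

\subsection{Reducing Coarsening to Selection}\label{sec:reduction}

Fix $L$ as in Lemma~\ref{lem:two} and a power of two $\delta\le\eps^2$. For any vector $z$, let $z^<$ be its restriction to the light edges.

\paragraph{Classes.} Round each entry of $x^<$ down to its $1+\log\eps^{-1}$ leading bits. The result $\bar x$ satisfies $(1-\eps)x^<\le\bar x\le x^<$. The light edges with rounded value $\omega$ form \emph{class} $\omega$. There are at most $L/\eps$ classes, and each $\omega$ is a multiple of $\eps2^{-L}$ with $\omega\ge2^{-L}$. Let $k_\omega\le2^L$ be the power of two with $k_\omega\omega\in[\delta,2\delta)$.

\paragraph{Snapshots.} For each class we keep a \emph{snapshot} $H_\omega$, which is a copy of the class at some earlier time, and we write $m_\omega:=|H_\omega|$. An edge of $H_\omega$ is \emph{stale} if it has been updated since that time. An update counts as one change to the class that the edge leaves and one change to the class that it enters. We take a new snapshot of a class as soon as its number of changes exceeds $\eps m_\omega$. The snapshots taken in an $(s,t)$-run therefore have total size $O(s+t/\eps)$. After each update, $H_\omega$ has at most $\eps m_\omega$ stale edges, and
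\begin{equation}\label{eq:snap}
\tx:=\sum_\omega\omega\one_{H_\omega}\qquad\text{satisfies}\qquad\norm{\tx-\bar x}\le\eps\norm\tx .
\end{equation}
In particular, $\norm\tx=(1\pm O(\eps))\norm{x^<}$.

\begin{Def}\label{def:selector}
A \emph{selection} is a choice of a set $F_\omega\subseteq H_\omega$ for every class. Let $\ty:=\sum_\omega k_\omega\omega\one_{F_\omega}$, and let $\ty^{\rm st}$ be the contribution of stale edges to this sum. The selection is \emph{good} if
\begin{equation}\label{eq:good}
\sum_{v\in V}\bigl(\ty(v)-\tx(v)-\eps\bigr)^++\bigl|\norm\ty-\norm\tx\bigr|+\norm{\ty^{\rm st}}=O(\eps)(\norm\tx+1).
\end{equation}
A \emph{selector} is a deterministic data structure with the following amortized costs. It spends $O(1)$ time on its initialization, $O(1+m_\omega)$ time on each new snapshot, and $O(1)$ time when an edge becomes stale. On request, it lists the edges of a good selection in time $O\bigl(1+\min\{\delta^{-1},\sum_\omega m_\omega\}+\sum_\omega|F_\omega|\bigr)$.
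\end{Def}

\begin{lem}\label{lem:reduction}
Every selector gives a $\delta$-coarsening algorithm.
\end{lem}

The way in which the proof handles updates between refreshes follows \cite{BKSW24}.

\begin{proof}
We always set $y_e=x_e$ on edges that are not light. For (C2), it then suffices to maintain
\begin{equation}\label{eq:inv}
y^<(v)\le x^<(v)+2\eps\qquad\text{for all }v.
\end{equation}
We store $\norm x$, the loads $x^<(v)$, a list of the edges with $x_e\ge\delta$, and for each vertex a list of its edges in $\supp(y^<)$. Each costs $O(1)$ time per change.

\smallskip\noindent\textbf{Initializing and refreshing.} Request a good selection and drop its stale edges. The remaining edges are distinct and light. Scan them, starting from $y^<=0$. Accept an edge of class $\omega$, with value $k_\omega\omega$, if $y^<(v)\le x^<(v)+\eps$ currently holds at both endpoints. Since $2\delta\le\eps$, this gives \eqref{eq:inv}.

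Charge each rejected edge to an endpoint at which the test failed. If any edge is charged to $v$, the total value charged to $v$ is at most
\[
\ty(v)-x^<(v)-\eps\le\bigl(\ty(v)-\tx(v)-\eps\bigr)^++|\tx(v)-\bar x(v)|.
\]
Summing over $v$, and using \eqref{eq:snap} and \eqref{eq:good}, we get
\begin{equation}\label{eq:fresh}
\norm{y^<}\ge(1-O(\eps))\norm{x^<}-O(\eps).
\end{equation}
By \eqref{eq:good}, we also have $\norm\ty=O(\norm x+1)$. So the time for a refresh and the support size of its result are $O((\norm x+1)/\delta)$. At initialization, both are $O(1+s)$.

\smallskip\noindent\textbf{Handling an update.} Let $c$ be the number of updates since the last refresh or initialization, including the present one. If $c\delta>\eps(\norm x+1)$ for the new $x$, we refresh. The time and the support size are then $O(c/\eps)$, as required.

Otherwise, let $e$ be the updated edge. If $e$ was light, then at each of its two endpoints we set one positive entry of $y^<$ to zero, if there is one. After that we set $y_e:=x_e$ if the new value is at least $\delta$, and $y_e:=0$ if it is not. This changes at most three entries and preserves (C1).

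It also preserves \eqref{eq:inv}. The load $x^<(v)$ can fall only if $e$ was light and $v\in e$, and it then falls by less than $\delta$. In that case $y^<(v)$ falls by at least $\delta$ or ends at zero.

Finally, each of the $c$ updates has changed $\norm{x^<}$ by less than $\delta$ and has reduced $\norm{y^<}$ by less than $6\delta$. By \eqref{eq:fresh},
\[
\norm{y^<}\ge(1-O(\eps))\norm{x^<}-O(\eps)-7c\delta .
\]
Since $c\delta\le\eps(\norm x+1)$, property (C3) holds. The snapshots add $O(1+s+t/\eps)$ to the running time.
\end{proof}

\section{Splitting and Selection Algorithms}\label{sec:split}

It remains to build two selectors, one for each part of Lemma~\ref{lem:two}. The first rests on a static splitting algorithm.

\subsection{Deterministic Splitting in Linear Time}

\begin{thm}\label{thm:split}
Let $k\le d$ be powers of two with $d\ge16$, and let $\Gamma$ be a bipartite multigraph with $N$ vertices and maximum degree at most $d$. In $O(Nd)$ time, one can deterministically partition the edges of $\Gamma$ into $F_1,\dots,F_k$ such that
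\[
\sum_{g=1}^k\sum_v\Bigl(\deg_{F_g}(v)-\frac{\deg_\Gamma(v)}k\Bigr)^2=O(Nd\log^2d).
\]
\end{thm}

For comparison, a uniformly random partition achieves $O(Nd)$ in expectation. We begin with the compression step.

\begin{lem}[Bundling]\label{lem:bundle}
Let $\Gamma$ be as above, and let $D$ be a power of two with $2\le D\le d$. In time $O(Nd(1+\log^2d/D))$, one can partition the edges of $\Gamma$ into \emph{bundles} such that every vertex has at most $D$ edges in each bundle and meets at most $2(d/D)\log d$ bundles.
\end{lem}

A \emph{dyadic interval} is a set of integers $[i2^j,(i+1)2^j)\subseteq[0,d)$.

\begin{algo}{Algorithm 2: bundling.}
\begin{enumerate}[itemsep=0pt]
\item Each left vertex labels its edges with distinct integers $a(e)\in[0,d)$.
\item Each right vertex sorts its edges by $a$ and cuts the sorted list into runs of $D$ edges, the last run possibly shorter. Let $r(e)\in[0,d/D)$ be the index of the run containing $e$.
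\item For a left vertex $u$ and an index $r$, let $A_{u,r}:=\{a(e): e\ni u,\ r(e)=r\}$. For an edge $e$ with left endpoint $u$, let $I(e)$ be the longest dyadic interval that contains $a(e)$ and contains at most $D$ elements of $A_{u,r(e)}$.
\item Two edges are in the same bundle if they have the same pair $(r(e),I(e))$.
\end{enumerate}
\end{algo}

\begin{proof}
A right vertex has at most $D$ edges with a given index $r$. A left vertex $u$ has at most $D$ edges in the bundle $(r,I)$, because their labels are distinct elements of $A_{u,r}\cap I$ and $I$ was chosen to contain at most $D$ of these. It remains to count the bundles at each vertex.

\smallskip\noindent\textbf{Left vertices.} Fix $u$ and $r$. Call a dyadic interval \emph{crowded} if it contains more than $D$ elements of $A_{u,r}$. There are at most $|A_{u,r}|/D$ crowded intervals of each length, and none of length one. So there are at most $|A_{u,r}|\log d/D$ in all. Start from $[0,d)$ and halve intervals for as long as they are crowded. This gives a binary tree whose internal nodes are the crowded intervals and whose leaves include all the intervals $I(e)$ used by $u$ with index $r$. The number of leaves is at most $1+|A_{u,r}|\log d/D$. Summing over the $d/D$ indices, $u$ meets at most $(d/D)(1+\log d)$ bundles.

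\smallskip\noindent\textbf{Right vertices.} An interval of length $D$ is never crowded, so every $I(e)$ has length at least $D$. Hence $I(e)$ is determined by its length and by $\lfloor a(e)/D\rfloor$. There are at most $\log d$ possible lengths. Along the sorted list of a right vertex, both coordinates of the pair
\[
\bigl(r(e),\ \lfloor a(e)/D\rfloor\bigr)
\]
are nondecreasing, and both lie in $[0,d/D)$. So this pair takes fewer than $2d/D$ values, and the vertex meets at most $2(d/D)\log d$ bundles.

\smallskip\noindent\textbf{Running time.} A bucket sort of all edges by $a$ gives the lists of step 2. A radix sort by $(u,r,a)$ gives all the sets $A_{u,r}$ as sorted arrays. We build the binary trees from the top, halving each crowded interval by a binary search. There are $O(Nd\log d/D)$ searches, of cost $O(\log d)$ each. The leaves are ranges of the arrays, so the intervals $I(e)$ can be written down in linear time. A final radix sort groups the edges by bundle. All sorting keys are $O(N+d)$, so each sort takes $O(Nd)$ time.
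\end{proof}

Next we distribute the bundles among the parts, by the classical greedy choice of signs.

\begin{lem}[Balancing]\label{lem:balance}
Let $h_1,\dots,h_P$ be nonzero integer vectors, given by their $Z$ nonzero entries in total, and let $h:=\sum_ph_p$. For any power of two $k$, one can partition the vectors into $k$ groups in time $O(Z\log(2k)+k)$, such that the group sums $\ell_1,\dots,\ell_k$ satisfy
\[
\sum_{g=1}^k\norm{\ell_g-h/k}_2^2\le Q:=\sum_p\norm{h_p}_2^2 .
\]
\end{lem}
\begin{proof}
Start with one group, and split every group in two, $\log k$ times. To split a group with sum $\ell$, scan its vectors while keeping a signed sum $z$ in an array. Add $h_p$ to $z$ with a sign for which $\langle z,\pm h_p\rangle\le0$. At the end, $\norm z_2^2$ is at most the sum of $\norm{h_p}_2^2$ over the group. The two signs define two new groups with sums $(\ell\pm z)/2$, whose squared norms add up to $(\norm\ell_2^2+\norm z_2^2)/2$.

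Let $\Psi_i$ be the total squared norm of the group sums after $i$ rounds. Then $\Psi_0=\norm h_2^2$ and $\Psi_{i+1}\le(\Psi_i+Q)/2$, so $\Psi_{\log k}\le\norm h_2^2/k+Q$. The quantity to be bounded equals $\Psi_{\log k}-\norm h_2^2/k$. Round $i$ takes $O(Z+2^i)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $D$ be the least power of two with $D\ge\log^2d$. Since $d\ge16$, we have $D\le d$. Apply Lemma~\ref{lem:bundle}, and let $h_p$ be the vector of vertex degrees in the $p$-th bundle. These vectors can be computed in $O(Nd)$ time. They have $Z\le2N(d/D)\log d=O(Nd/\log d)$ nonzero entries, so Lemma~\ref{lem:balance} also takes $O(Nd)$ time. Let $F_g$ be the union of the bundles in group $g$. The entries of the vectors are at most $D$ and sum to at most $Nd$, so $Q\le DNd=O(Nd\log^2d)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}(a): Selecting Class by Class}

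Let $R$ be the least power of two with $R\ge L^2/\eps^2$. Let $\delta$ be the largest power of two with $\delta\le\eps^2/(8RL)$. Then $\delta=\Theta(\eps^4/L^3)$. By Lemma~\ref{lem:reduction}, it suffices to give a selector.

Fix a class $\omega$, and write $k=k_\omega$, $m=m_\omega$ and $d=kR$. Since $L\ge\log\eps^{-1}$, we have $\log d=O(L)$. If $m<d$, we call the class \emph{small} and always select $F_\omega=\emptyset$. Now suppose that $m\ge d$.

\paragraph{Processing a snapshot.} Orient the edges of $H_\omega$ arbitrarily. List them so that edges with the same tail are consecutive, and cut the list into \emph{tail blocks} of $d$ edges, the last one possibly shorter. Form \emph{head blocks} in the same way. Let $\Gamma$ be the bipartite multigraph on the blocks in which each edge of $H_\omega$ joins its tail block to its head block. It has $N=2\lceil m/d\rceil\le4m/d$ vertices and maximum degree at most $d$. Theorem~\ref{thm:split} splits it into $F_1,\dots,F_k$ in $O(m)$ time. In further $O(m+Nk)=O(m)$ time, compute
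\[
z_g:=\sum_{\text{blocks }b}\bigl|\deg_{F_g}(b)-|b|/k\bigr|\qquad(g=1,\dots,k).
\]
By the Cauchy--Schwarz inequality,
\[
\sum_gz_g\le\sqrt{Nk\cdot O(Nd\log^2d)}=O\bigl(Nd\log d/\sqrt R\bigr)=O(\eps m).
\]

\paragraph{Answering a request.} Let $\beta_g$ be $z_g$ plus the number of stale edges in $F_g$, and let $\tau:=(\sum_gz_g+\eps m)/k=O(\eps m/k)$. We select as $F_\omega$ the first part $F_g$ with $\beta_g\le\tau$. One exists by averaging, since at most $\eps m$ edges are stale. The numbers $\beta_g$ only grow during the life of a snapshot. So a pointer to this part only moves forward, at most $k\le m$ times. We keep a list of the classes that are not small. It has at most $L/\eps\le\delta^{-1}$ members, and at most $\sum_\omega m_\omega$. The time bounds of Definition~\ref{def:selector} follow.

\paragraph{The selection is good.} Let $F_g$ be the selected part. Say that an edge in a block \emph{belongs to $v$} if the block is a tail block and $v$ is the tail of the edge, or the block is a head block and $v$ is its head. Let $f(b,v)$ count the edges of $F_g$ in block $b$ that belong to $v$.

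Among the blocks that contain an edge belonging to $v$, all but at most four consist only of such edges. Their total size is thus at most $\deg_{H_\omega}(v)+4d$, and so
\[
\deg_{F_g}(v)=\sum_bf(b,v)\le\frac{\deg_{H_\omega}(v)}k+4R+\sum_b\bigl(f(b,v)-|b|/k\bigr)^+.
\]
For each block we have $\sum_v(f(b,v)-|b|/k)^+\le(\deg_{F_g}(b)-|b|/k)^+$, because the $f(b,v)$ are nonnegative and sum to $\deg_{F_g}(b)$. Therefore
\begin{equation}\label{eq:class}
\sum_v\Bigl(\deg_{F_g}(v)-\frac{\deg_{H_\omega}(v)}k-4R\Bigr)^+\le z_g\le\tau .
\end{equation}
Summing degrees over the blocks shows that $\bigl||F_g|-m/k\bigr|\le z_g/2\le\tau$. The number of stale edges in $F_g$ is also at most $\tau$.

Multiply these three bounds by $k\omega$ and sum over the classes that are not small. Each right-hand side becomes $O(\eps)\norm\tx$. The terms $4R$ in \eqref{eq:class} add up, at each vertex, to at most $4R\cdot2\delta\cdot L/\eps\le\eps$, which is the allowance in \eqref{eq:good}. The small classes add nothing to $\ty$, and they add at most $2\delta R\cdot L/\eps\le\eps$ to $\norm\tx$. This proves \eqref{eq:good}.\qed

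\subsection{Proof of Lemma~\ref{lem:two}(b): Selecting All Classes Together}

Now let $\delta=\eps^2$ and $2^L\le(\log\log n)^{O(1)}$. Recall that $\eps^{-1}\le2^L$. Call a string \emph{short} if it has $2^{O(L)}$ bits. A short string fits in $O(1)$ words. Any polynomial-time function from $O(1)$ short strings to a short string can be tabulated in time $2^{(\log\log n)^{O(1)}}=n^{o(1)}$, and then evaluated in constant time. Again it suffices to give a selector.

\paragraph{Virtual vertices.} To control the sizes of the parts, we give each edge a third endpoint. Number the edges of $H_\omega$ from $0$, and attach edge number $j$ to the \emph{virtual vertex} $\lfloor j\omega\rfloor$. The virtual vertices are shared by all classes, and at most $\norm\tx+1$ of them are in use. Let $V^+$ consist of the real and the virtual vertices. Loads and degrees are defined on $V^+$ in the obvious way. Every vertex of $V^+$ has at most $\lceil1/\omega\rceil\le2^L$ edges in $H_\omega$. For real vertices, this holds because the snapshot was taken from a fractional matching.

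\paragraph{Processing a snapshot.} We split $H_\omega$ greedily into $k=k_\omega$ parts $F_{\omega,g}$. Each edge in turn joins a part in which the sum of the current degrees of its three endpoints is smallest. The \emph{profile} of a vertex lists its degrees in all parts of all classes. Profiles are short, so an edge is placed with $O(1)$ table lookups.

Let $\deg$ denote degrees among the edges of $H_\omega$ placed so far. Placing an edge $e$ increases $\sum_g\sum_v\deg_{F_{\omega,g}}(v)^2$ by at most $\frac2k\sum_{v\in e}\deg(v)+3$. It increases $\frac1k\sum_v\deg(v)^2$ by at least $\frac2k\sum_{v\in e}\deg(v)$. Subtracting, we have at the end
\begin{equation}\label{eq:greedy}
\sum_g\sum_{v\in V^+}\Bigl(\deg_{F_{\omega,g}}(v)-\frac{\deg_{H_\omega}(v)}{k_\omega}\Bigr)^2\le3m_\omega .
\end{equation}

\paragraph{Seeds and scores.} Assign to the classes distinct elements $\alpha_\omega$ of the field $\mathbb F$ of size $2^{2L}\ge L/\eps$. A \emph{seed} is a pair $\sigma=(\sigma_0,\sigma_1)\in\mathbb F^2$. In class $\omega$, it selects the part indexed by the last $\log k_\omega$ bits of $\sigma_0+\alpha_\omega\sigma_1$. For a uniformly random seed, these indices are uniform and pairwise independent. Let $\ty_\sigma$ be the vector of this selection, and define its \emph{score}
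\[
\Phi(\sigma):=\frac1{4\eps}\sum_{v\in V^+}\bigl(\ty_\sigma(v)-\tx(v)\bigr)^2+\norm{\ty_\sigma^{\rm st}}.
\]
On request, we return the selection of a seed with the smallest score.

\paragraph{The selection is good.} Consider a random seed. The contributions of the classes to $\ty_\sigma(v)-\tx(v)$ have mean zero and are pairwise independent. By \eqref{eq:greedy},
\[
\E\sum_{v\in V^+}\bigl(\ty_\sigma(v)-\tx(v)\bigr)^2\le\sum_\omega(k_\omega\omega)^2\cdot\frac{3m_\omega}{k_\omega}\le6\delta\norm\tx .
\]
A stale edge of class $\omega$ is selected with probability $1/k_\omega$, so $\E\norm{\ty_\sigma^{\rm st}}\le\eps\norm\tx$. As $\delta=\eps^2$, the smallest score is at most $3\eps\norm\tx$.

Every edge has exactly one virtual endpoint. Hence $\bigl|\norm{\ty_\sigma}-\norm\tx\bigr|$ is at most the sum of $|\ty_\sigma(v)-\tx(v)|$ over the virtual vertices in use. Now apply the inequality $|z|\le\eps+z^2/(4\eps)$ at every vertex. It shows that the left-hand side of \eqref{eq:good} is at most $\Phi(\sigma)+\eps(\norm\tx+1)$, as required.

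\paragraph{Finding the best seed.} The scores change through three kinds of \emph{operations}: an edge is added to a part, an edge is removed when its snapshot is discarded, or an edge becomes stale. We charge a removal to the corresponding addition.

There are $Y=2^{4L}$ seeds. Scaled by $2^{4L}$, all scores are integers, and an operation changes each of them by at most some $U=2^{O(L)}$. The vector of these $Y$ changes is short. It is determined by the profiles of the three endpoints, the part involved, the kind of operation, and whether the edge is stale. One lookup therefore yields it.

The scores themselves need not be short, so we store them as $\Phi=\Phi^{\rm old}+\Delta$. Here $\Phi^{\rm old}$ is an array, and the short vector $\Delta$ accumulates the recent changes. After every $Y$ operations, we add $\Delta$ to $\Phi^{\rm old}$, reset $\Delta$ to zero, and form the short vector
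\[
\Phi^{\rm cap}(\sigma):=\min\Bigl\{\Phi^{\rm old}(\sigma)-\min_{\sigma'}\Phi^{\rm old}(\sigma'),\ 3YU\Bigr\}.
\]
This takes $O(Y)$ time, or $O(1)$ per operation. Initially all three vectors are zero.

The entries of $\Delta$ have absolute value at most $YU$. So a seed with $\Phi^{\rm cap}(\sigma)=3YU$ minimizes neither $\Phi$ nor $\Phi^{\rm cap}+\Delta$. On the other seeds, these two functions differ by a constant. They thus have the same minimizers, and one lookup finds one of them.

Finally, we keep each part as a linked list, together with a short bitmap of the nonempty parts. Given the seed, one lookup finds the next class whose selected part is nonempty. The selection is thus listed in time $O(1+\sum_\omega|F_\omega|)$.\qed

\section{General Graphs}\label{sec:general}

We now apply Lemma~\ref{lem:compose} in general graphs. Throughout this section, the dynamic input starts out empty.

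\subsection{Tools}

By Edmonds' theorem~\cite{Edm65}, a fractional matching $z$ is a convex combination of matchings if and only if $z(E[S])\le(|S|-1)/2$ for every vertex set $S$ of odd size. Here $z(E[S])$ is the total value of the edges inside $S$. Such vectors form the \emph{matching polytope}, and each of them satisfies $\mu(\supp(z))\ge\norm z$. Every fractional matching has value at most $2\mu(G)$, since the vertices of a maximum matching cover all edges.

We use the periodic recomputation of Gupta and Peng~\cite{GP13} in the following form.

\begin{lem}\label{lem:lazy}
Let $T$ be a quantity that changes by at most one per update, and suppose that each update inserts or deletes at most one edge of a dynamic graph. Suppose that we maintain a subgraph $K$ of this graph with $|K|\le\kappa\mu(K)$ and $\mu(K)\ge(1-O(\eps))T-O(\eps)$, where $\kappa\ge1$. Then we can deterministically maintain a matching of size at least $(1-O(\eps))T-O(\eps)$, with additional amortized update time $O(\kappa\eps^{-2}\log\eps^{-1})$.
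\end{lem}
\begin{proof}
The deterministic algorithm of Duan and Pettie~\cite{DP14} finds a matching $M\subseteq K$ with $|M|\ge(1-\eps)\mu(K)$ in time $O(|K|\eps^{-1}\log\eps^{-1})$. We keep $M$, without its deleted edges, for $\lfloor\eps|M|\rfloor$ further updates, and recompute at the update after that. During this period, the matching shrinks and $T$ grows by at most $\eps|M|$ each. We charge the cost $O(1+\kappa|M|\eps^{-1}\log\eps^{-1})$ to the $\lfloor\eps|M|\rfloor+1$ updates of the period. The last period may be incomplete, but its $|M|$ is at most the total number of updates.
\end{proof}

The next statement is the algorithm of \cite{BK19}, in the form recorded in \cite[Lemma~C.1]{Waj20} and \cite[Section~6.1]{BKSW24}.

\begin{prop}\label{prop:frac}
One can deterministically maintain a fractional matching $x$ in a dynamic graph, with $O(\eps^{-2})$ amortized time and $O(\eps^{-2})$ amortized changes to $x$ per edge update, such that the following holds. Every edge $e$ has $x_e\ge\eps/16$, or has an endpoint $v$ with $x(v)\ge1-\eps$ and $x_f\le\eps/16$ for all $f\ni v$.
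\end{prop}

\subsection{Proof of Theorem~\ref{thm:app}: Approximate Matching in Constant Time}

\paragraph{The algorithm.} Maintain $x$ by Proposition~\ref{prop:frac}, and lower all entries above $\eps/16$ to $\eps/16$. Let $E^*:=\{e:x_e=\eps/16\}$. Every edge outside $E^*$ still has an endpoint of load at least $1-\eps$. After each edge update, pass the resulting changes of $x$ to Lemma~\ref{lem:compose}, with the decreases first, so that the input always remains a fractional matching. The entries of $\hx$ are below $\eps$. Run Proposition~\ref{prop:bits}(b) on $\hx$, initializing it again at every replacement, and let $x'\in\{0,\eps\}^E$ be its output. As in the proof of Theorem~\ref{thm:main}, each change of $x$ costs $O(\eps^{-1}\log^2\eps^{-1})$. So we maintain
\[
K:=E^*\cup\supp(x')
\]
with amortized update time $O(\eps^{-3}\log^2\eps^{-1})$.

Write $\mu=\mu(G)$, and assume $\mu\ge1$. Then $|K|\le16\norm x/\eps+\norm{x'}/\eps=O(\mu/\eps)$. We show below that $\mu(K)\ge(1/2-O(\eps))\mu$. Lemma~\ref{lem:lazy}, with $T=\mu/2$ and $\kappa=O(\eps^{-1})$, then proves the theorem after $\eps$ is rescaled.

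\paragraph{The subgraph $K$ has a large matching.} Lower entries of $x'$ until every vertex has load at most $\hx(v)+2\eps$, lowering an entry only while one of its endpoints exceeds this bound. Call the result $y$. By Proposition~\ref{prop:bits}(b) and Lemma~\ref{lem:compose},
\[
y_e\le\eps,\qquad y(v)\le x(v)+8\eps,\qquad\norm y\ge\norm x-O(\eps)\mu .
\]
Let $M^*$ be a maximum matching of $G$. Define $c_{uv}:=(1-x(u)-x(v))^+$ for $uv\in M^*\cap E^*$, and $c_e:=0$ for all other edges. The vector $z:=y+c$ is supported on $K$, and $z(v)\le1+8\eps$ for every $v$.

Let $S$ be a vertex set of odd size. Some vertex of $S$ is not covered by an edge of $M^*$ inside $S$, and its edges inside $S$ have total $z$-value at most $\eps(|S|-1)$. Each other vertex has load at most $1+8\eps$. Hence $2z(E[S])\le(|S|-1)(1+9\eps)$, and $z/(1+9\eps)$ lies in the matching polytope.

Every edge $uv\in M^*$ satisfies $x(u)+x(v)+2c_{uv}\ge1-\eps$. This follows from the definition of $c$ if $uv\in E^*$, and from the endpoint of high load otherwise. Summing over $M^*$ gives $2\norm x+2\norm c\ge(1-\eps)\mu$. Therefore
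\[
\mu(K)\ge\frac{\norm y+\norm c}{1+9\eps}\ge\Bigl(\frac12-O(\eps)\Bigr)\mu .\tag*{\qed}
\]

\subsection{Rounding in the Matching Polytope}

Chen, Sidford and Tu~\cite{CST25} observed that changing only small entries nearly preserves the odd-set constraints. With Lemma~\ref{lem:compose}, this gives a bound independent of $n$.

\begin{thm}\label{thm:polytope}
In general graphs, there is a deterministic dynamic rounding algorithm with amortized update time $O(\eps^{-7}\log\eps^{-1})$, for inputs that start at zero and stay in the matching polytope.
\end{thm}
\begin{proof}
Maintain $\hx$ by Lemma~\ref{lem:compose}, and let $S$ be a vertex set of odd size. If $|S|\le\eps^{-1}$, then
\[
\hx(E[S])\le x(E[S])+2\eps^2\binom{|S|}2\le(1+2\eps)\frac{|S|-1}2 .
\]
If $|S|>\eps^{-1}$, the same final bound follows from $\hx(E[S])\le|S|/2$. So $\hx/(1+2\eps)$ lies in the matching polytope. The graph $K:=\supp(\hx)$ therefore has $\mu(K)\ge\norm\hx/(1+2\eps)$ and $|K|=O(\eps^{-5}\norm\hx)$. Apply Lemma~\ref{lem:lazy} to the dynamic graph $\supp(x)$, with $T=\norm x$ and $\kappa=O(\eps^{-5})$, and then Observation~\ref{obs:wlog}.
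\end{proof}

\appendix
\section{Dynamic Weighted Sampling}\label{app:sampler}

The sampler of Section~\ref{sec:random} is due to Hagerup, Mehlhorn and Munro~\cite{HMM93}; see also Matias, Vitter and Ni~\cite{MVN03}. We include a proof to make clear that it works against an adaptive adversary. In our application, the weights become integers after scaling by $2^{L_0}$.

\begin{lem}\label{lem:sampler}
A set of items with positive integer weights, of total weight below $2^\lambda$ with $\lambda=O(\log n)$, can be maintained deterministically in $O(1)$ time per insertion or deletion. Using only fresh random bits, an item can be drawn with probability proportional to its weight in $O(1)$ expected time.
\end{lem}
\begin{proof}
Put an item of weight $w$ in \emph{bucket} $a=\lceil\log w\rceil$. Put a bucket $a$ with $n_a>0$ items in \emph{group} $b=a+\lceil\log n_a\rceil$. Buckets and groups are arrays, in which a deletion moves the last element into the gap. Let $q_b$ be the number of buckets in group $b$, so that $\sum_bq_b\le\lambda+1$. We store the counts $q_b$ in consecutive fields of $O(\log\lambda)$ bits. We also store $W:=\sum_bq_b2^b$, which is at most four times the total weight. An update takes $O(1)$ time.

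To draw an item, choose a group $b$ with probability $q_b2^b/W$, a uniform bucket $a$ in that group, and a uniform position among the first $2^{b-a}$ positions of the bucket. If this position holds an item of weight $w$, return it with probability $w/2^a$. In all other cases, start again. One attempt returns a given item with probability $w/W$, so the expected number of attempts is at most four.

It remains to choose $b$. Divide $[0,W)$ into intervals of lengths $q_b2^b$, in decreasing order of $b$, and draw a uniform integer $\rho\in[0,W)$. Let $b_1:=\lfloor\log W\rfloor$ and $b_0:=\max\{0,b_1-\lceil2\log(\lambda+1)\rceil\}$. Every nonempty group has $b\le b_1$. Which interval with $b\ge b_0$ contains $\rho$, if any, is determined by $\lfloor\rho/2^{b_0}\rfloor$ and $q_{b_0},\dots,q_{b_1}$. These take $O(\log^2\lambda)$ bits and can be extracted in constant time, so a table of size $n^{o(1)}$ gives the answer. The other intervals have total length at most $W/(\lambda+1)$. If $\rho$ falls in one of them, we find it by a scan in $O(\lambda)$ time.
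\end{proof}

\end{document}
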